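# Transfer, Duality and Abelian Covers of Knotted Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tilde M$ be a regular $\mathbb Z_2^d$-cover of a homology 3-sphere, branched over a trivalent graph. Litherland computed $H_1(\tilde M)$ from the homology of the intermediate double covers for all connected graphs when $d=2$, for infinite families of colored graphs when $d=3$ or $4$, and for a coloring of the Petersen graph when $d=5$. We give a short proof of all these results. The main observation is that his condition of tautness says exactly that $H_1(\tilde M)$ projects onto the direct sum of the first homology groups of the double covers. This also proves his conjecture that, for every taut graph, the image of the transfer is $2^{d-1}H_1(\tilde M)$.

**AMS Subject Classification.** Primary: 57M12. Secondary: 57M15.

## 1. Introduction

Throughout, $M$ is an oriented integral homology 3-sphere, $\Gamma\subset M$ is a connected trivalent PL graph, and $G$ is a multiplicative group isomorphic to $\mathbb Z_2^d$, with $d\ge2$. We suppose that $\Gamma$ is *$G$-colored*: every edge $e$ has a color $g_e\ne1$ in $G$, the three colors at each vertex have product $1$, and the colors generate $G$. Sending meridians to colors defines an epimorphism $\pi_1(M-\Gamma)\to G$, and hence a branched cover $\tilde M\to M$ by a closed oriented 3-manifold. We put $b=b_1(\Gamma)$. Then $b\ge d$, and $\Gamma$ has $2b-2$ vertices and $3b-3$ edges.

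A *cycle* is an element of $Z_1(\Gamma;\mathbb Z_2)$, which we identify with a union of disjoint circuits. Let $\hat G=\operatorname{Hom}(G,\mathbb Z_2)$. For $\chi\in\hat G$, the edges with $\chi(g_e)=1$ form a cycle $\Gamma_\chi$, and the map $\chi\mapsto\Gamma_\chi$ is linear and injective. If $\chi\neq0$, then $M_\chi=\tilde M/\ker\chi$ is the double cover of $M$ branched over $\Gamma_\chi$. Set
$$S=\bigoplus_{\chi\ne0}H_1(M_\chi),$$
and let $\beta\colon S\to H_1(\tilde M)$ be the sum of the transfer maps. We say that the cover has *type* $\Lambda$ if there is an exact sequence
$$0\to S\xrightarrow{\ \beta\ }H_1(\tilde M)\to\Lambda\to0$$
and, in addition, $\beta(S)=2^{d-1}H_1(\tilde M)$.

In this situation $S$ and $\Lambda$ determine $H_1(\tilde M)$ up to isomorphism. Indeed, $S$ gives the rank, the odd torsion, and the cyclic 2-primary summands of order greater than $2^{d-1}$. The remaining summands can then be read off from $\Lambda$.

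Sakuma [5, Theorems 14.1 and 14.2] showed that $S$ and $H_1(\tilde M)$ agree apart from 2-torsion. He also found the 2-torsion when $d=2$ and all the $\Gamma_\chi$ are connected, and when $d=3$ and $\Gamma=K_4$. Litherland extended this in five theorems [3, Theorems 8.1, 8.2, 8.3, 8.7 and 8.8], which we now state and shall prove again.

**Theorem 7.1.** *If $d=2$, the cover has type $\mathbb Z_2^{b-2}$.*

The coloring is *unsplittable* if $\Gamma$ stays connected when all the edges of any one color are removed. A circuit is *special* if it is one of the $\Gamma_\chi$ and the edges outside it form a connected graph.

**Theorem 7.2.** *Suppose that $d=3$, the coloring is unsplittable, and there is a special circuit with $m$ edges. Then $3\le m\le b$, and the cover has type $\mathbb Z_4^{m-3}\oplus\mathbb Z_2^{2(b-m)}$.*

The *Möbius ladder* with $n\ge2$ rungs has vertices $v_i$ and rim edges $\sigma_i=v_iv_{i+1}$ for $i$ modulo $2n$, and rungs $\tau_i=v_iv_{i+n}$ for $i$ modulo $n$. Here $b=n+1$. For a colored ladder, $c$ denotes the product of the colors of the rungs.

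**Theorem 7.3.** *Suppose that $d=3$ and $\Gamma$ is an $n$-rung ladder with $c\ne1$, and let $k$ rungs have color $c$. The cover has type $\mathbb Z_4^{n-2}$ if $k=0$, and type $\mathbb Z_4^{n-k-1}\oplus\mathbb Z_2^{2(k-1)}$ if $k>0$.*

**Example 1.1.** Let $x_1,\dots,x_4$ be a basis of $G$, and take a ladder with $n\ge3$ rungs. Color any three rungs $x_1$, $x_2$ and $x_1x_2x_3^n$, the other rungs $x_3$, and one rim edge $x_4$. The relations at the vertices determine the remaining colors, and $c=x_3$.

**Theorem 7.4.** *In Example 1.1, $H_1(\tilde M)\cong S\oplus\mathbb Z_2$ if $n=3$, and $H_1(\tilde M)\cong S\oplus\mathbb Z_8\oplus\mathbb Z_2^{4n-14}$ if $n\ge4$.*

**Example 1.2.** Let $x_0,\dots,x_4$ be a basis of $G$, with subscripts read modulo 5. The Petersen graph has edges $\sigma_i=u_iu_{i+1}$, $\rho_i=u_iv_i$ and $\tau_i=v_iv_{i+2}$. Color them $x_i$, $x_{i-1}x_i$ and $x_{i-1}x_{i+2}$, respectively.

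**Theorem 7.5.** *In Example 1.2, $H_1(\tilde M)\cong S\oplus\mathbb Z_{16}\oplus\mathbb Z_4^4\oplus\mathbb Z_2^2$.*

Call $\Gamma$ *taut* if, whenever cycles $z_\chi\subseteq\Gamma_\chi$ ($\chi\ne0$) have sum zero, each $z_\chi$ is $0$ or $\Gamma_\chi$. This is Litherland's notion, in the form it takes in the proof of [3, Lemma 4.10]. It clearly holds when all the $\Gamma_\chi$ are connected. The equality in the next theorem was conjectured in [3], after Lemma 6.6.

**Theorem 3.5.** *If $\Gamma$ is taut, then $\beta$ is injective and $\beta(S)=2^{d-1}H_1(\tilde M)$.*

From now on $\Lambda$ is the cokernel of $\beta$. We triangulate $M$ with $\Gamma$ as a subcomplex, lift the triangulation to all covers, and write $C(\cdot)$ for chain complexes. Coefficients are integers unless otherwise stated.

## 2. Outline of the proof

The proof in [3] studies the kernel and cokernel of the transfer on chains. It filters the cokernel using the graded ring of $G$, and analyzes the pieces through a family of homology theories for colored graphs. The extension problems are then solved case by case, using a separate theory of the mod 2 homology of 2- and 4-fold covers. We know of no other earlier proof, and we need none of these constructions or any result of [3].

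Instead we start from the projection $p\colon H_1(\tilde M)\to S$. In §3 we see that $p$ is onto exactly when $\Gamma$ is taut. Theorem 3.5 follows at once, since $\beta p=2^{d-1}$ and $\beta$ is adjoint to $p$. This settles all the extension problems together. In §4 one Euler characteristic gives the order of $\Lambda$, and in §5 we count its generators when $d=3$. The graph theory is in §6. The five theorems are proved in §7, where knowing the order of $\Lambda$ means that estimates in one direction suffice for $d=4$ and $5$.

Several ingredients come from earlier work. Lemma 3.2 is the classical transfer identity. The injectivity in Theorem 3.5 and the formula of Lemma 4.1 were first proved in [3, Lemma 6.6]. The cell-by-cell comparison by characters in §4 resembles Porti's proof [4] of the Mayberry–Murasugi formula. The freeness argument in §5 is a standard one, in the spirit of Stallings [6]. The verifications of tautness in §6 shorten those of [3, Lemmas 4.8 and 4.10], and the intermediate cover and the disc used for Theorem 7.4 are borrowed from [3, §8].

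## 3. The transfer and the projection

Let $H\le G$, and let $\pi\colon\tilde M\to\tilde M/H$ be the quotient map. The transfer $\pi^!$ takes a simplex to $\sum_{h\in H}h\tilde\sigma$, where $\tilde\sigma$ is any lift of it. Thus $\pi_*\pi^!=|H|$, and $\pi^!\pi_*$ is multiplication by $N_H=\sum_{h\in H}h$. The transfer of a curve or surface in general position is its inverse image. This gives the usual formulas for the intersection and linking pairings,
$$\pi^!a\cdot y=a\cdot\pi_*y,\qquad \operatorname{lk}(\pi^!a,x)=\operatorname{lk}(a,\pi_*x).\tag{3.1}$$
Here $a\in H_1(\tilde M/H)$, $y\in H_2(\tilde M)$ and $x\in H_1(\tilde M)$, and in the second formula $a$ and $x$ are torsion.

Write $\pi_\chi\colon\tilde M\to M_\chi$ and $\rho_\chi\colon M_\chi\to M$ for the covering maps, and let $p\colon H_1(\tilde M)\to S$ have components $\pi_{\chi*}$.

**Lemma 3.2.** *Both $\beta p$ and $p\beta$ are multiplication by $2^{d-1}$.*

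**Proof.** Each $g\ne1$ lies in $2^{d-1}-1$ subgroups of index 2, so
$$\beta p=\sum_{\chi\ne0}N_{\ker\chi}=2^{d-1}+(2^{d-1}-1)N_G.$$
The map $N_G$ factors through $H_1(M)=0$. For the other composite, $\pi_{\chi*}\pi_\chi^!=2^{d-1}$, while for $\psi\ne\chi$ the map $\pi_{\psi*}\pi_\chi^!=2^{d-2}\rho_\psi^!\rho_{\chi*}$ also factors through $H_1(M)$. ∎

The transfer and projection for $\rho_\chi$ give an exact sequence
$$0\to C(M,\Gamma_\chi;\mathbb Z_2)\to C(M_\chi;\mathbb Z_2)\to C(M;\mathbb Z_2)\to0$$
(see [2, Theorem 1]). It yields $H_1(M_\chi;\mathbb Z_2)\cong H_1(M,\Gamma_\chi;\mathbb Z_2)$, and so the familiar formula
$$\dim H_1(M_\chi;\mathbb Z_2)=b_0(\Gamma_\chi)-1.\tag{3.3}$$

Let $\tilde\Gamma$ be the inverse image of $\Gamma$ in $\tilde M$. For a cycle $z$ of $\Gamma$, linking number with $z$ is a homomorphism $\pi_1(M-\Gamma)\to\mathbb Z_2$. Its restriction to $\pi_1(\tilde M-\tilde\Gamma)$ kills the meridians of $\tilde\Gamma$, since these cover meridians of $\Gamma$ twice. It therefore defines a $G$-invariant class
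$$\hat z\in H^1(\tilde M;\mathbb Z_2).$$
We have $\hat z=0$ iff the homomorphism factors through $G$, that is, iff $z=\Gamma_\psi$ for some $\psi\in\hat G$.

**Lemma 3.4.** *The map $p$ is onto iff $\Gamma$ is taut.*

**Proof.** By Lemma 3.2 the cokernel of $p$ is a finite 2-group. Hence $p$ is onto iff the dual map
$$p^*\colon\bigoplus_{\chi\ne0}H^1(M_\chi;\mathbb Z_2)\to H^1(\tilde M;\mathbb Z_2)$$
is injective.

Applied to the double cover $M_\chi$, the construction above embeds $Z_1(\Gamma_\chi;\mathbb Z_2)/\langle\Gamma_\chi\rangle$ in $H^1(M_\chi;\mathbb Z_2)$. By (3.3) this embedding is an isomorphism. The class given by $z\subseteq\Gamma_\chi$ pulls back to $\hat z$. So $p^*$ is injective iff a relation $\sum z_\chi=\Gamma_\psi$, with $z_\chi\subseteq\Gamma_\chi$, forces every $z_\chi$ to be $0$ or $\Gamma_\chi$. When $\psi\ne0$ we may absorb $\Gamma_\psi$ into $z_\psi$, so this condition is tautness. ∎

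**Theorem 3.5.** *If $\Gamma$ is taut, then $\beta$ is injective and $\beta(S)=2^{d-1}H_1(\tilde M)$.*

**Proof.** As $p$ is onto, $\beta(S)=\beta p\,H_1(\tilde M)=2^{d-1}H_1(\tilde M)$. By Lemma 3.2 the kernels of $p$ and $\beta$ are finite. In particular, $p$ maps the torsion of $H_1(\tilde M)$ onto that of $S$. If $\beta a=0$, then $a$ is torsion, and (3.1) gives $\operatorname{lk}(a,px)=\operatorname{lk}(\beta a,x)=0$ for every torsion class $x$. The direct sum of the linking forms of the $M_\chi$ is nonsingular, so $a=0$. ∎

When all the $\Gamma_\chi$ are connected, $S$ has odd order by (3.3). In that case the theorem gives $H_1(\tilde M)\cong S\oplus\Lambda$.

## 4. The order of the cokernel

**Lemma 4.1.** *If $\Gamma$ is taut, then $\log_2|\Lambda|=2^{d-2}(b-5)+d+1$.*

**Proof.** For $\chi\ne0$, let $Q_\chi=C(M_\chi)/\rho_\chi^!C(M)$. The transfer $\rho^!_\chi$ is injective on chains, an isomorphism on $H_3$, and multiplication by 2 on $H_0$. So the homology groups of $Q_\chi$ in degrees $0,1,2,3$ are $\mathbb Z_2$, $H_1(M_\chi)$, $H_2(M_\chi)$, $0$. The projections define a chain map
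$$f\colon C(\tilde M)\to C(M)\oplus\bigoplus_{\chi\ne0}Q_\chi .$$
We shall see that $f$ is injective and has a finite cokernel $K$. We then evaluate the two sides of
$$\sum_i(-1)^i\log_2|K_i|=\sum_i(-1)^i\log_2|H_i(K)|.\tag{4.2}$$

Consider a simplex of $M$ whose lifts have stabilizer $H$, of index $2^j$ in $G$. Over this simplex the source of $f$ is $\mathbb Z[G/H]$. The target has a summand $\mathbb Z$ for each of the $2^j$ characters vanishing on $H$, and a summand $\mathbb Z_2$ for each of the other $2^d-2^j$ characters. The map to the free part is the character table of $G/H$, which by orthogonality has determinant $\pm2^{j2^{j-1}}$. So $f$ is injective here, and its cokernel has order $2^{w(j)}$, where
$$w(j)=(j-2)2^{j-1}+2^d.$$

We have $j=d$ off $\Gamma$, $j=d-1$ in the interiors of edges, and $j=d-2$ at vertices. Counted with the sign $(-1)^{\dim}$, the simplices of these three kinds number $b-1$, $-3(b-1)$ and $2(b-1)$. The left side of (4.2) is therefore
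$$(b-1)\bigl(w(d)-3w(d-1)+2w(d-2)\bigr)=2^{d-2}(b-1).$$

Now let $r$ be the rank of $H_1(\tilde M)$, and consider the maps that $f$ induces on homology.

- On $H_0$ it is injective, with cokernel of order $2^{2^d-1}$.
- On $H_1$ it is the surjection $p$.
- On $H_2$ it is $\operatorname{Hom}(\beta,\mathbb Z)$, by Poincaré duality and (3.1). Modulo torsion, $p$ is an isomorphism and $\beta=2^{d-1}p^{-1}$. So this map is injective, with cokernel of order $2^{(d-1)r}$.
- On $H_3$ it is multiplication by $2^d$.

Hence the homology groups of $K$ in degrees $0,1,2,3$ have orders
$$2^{2^d-1},\qquad1,\qquad2^{(d-1)r}\,|\ker p|,\qquad2^d.$$
Since $\beta$ is injective, $\ker p=\ker\beta p$ is the subgroup of $H_1(\tilde M)$ killed by $2^{d-1}$. The third order is thus the index of $2^{d-1}H_1(\tilde M)$ in $H_1(\tilde M)$, which is $|\Lambda|$. Equation (4.2) now reads $2^{d-2}(b-1)=2^d-1+\log_2|\Lambda|-d$. ∎

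## 5. The mod 2 homology of 8-fold covers

We identify a set $s$ of edges with its indicator function. Call $s$ *balanced* if $\prod_{e\in z}g_e^{s(e)}=1$ for every cycle $z$. The balanced sets form a vector space over $\mathbb Z_2$, whose dimension we denote by $\kappa$.

**Lemma 5.1.** *If $d=3$ and $\Gamma$ is taut, then the cover has type $\mathbb Z_4^{b-3-\kappa}\oplus\mathbb Z_2^{2\kappa}$.*

**Proof.** By Theorem 3.5 and Lemma 4.1, $\Lambda=H_1(\tilde M)/4H_1(\tilde M)$ has order $2^{2b-6}$. It is therefore enough to show that
$$\dim H_1(\tilde M;\mathbb Z_2)=b-3+\kappa.$$
For the rest of the proof, coefficients are in $\mathbb Z_2$. Let $R=\mathbb Z_2[G]$. This is a local ring whose maximal ideal is the augmentation ideal $I$. We identify $I^j/I^{j+1}$ with $\bigwedge^jG$ by sending $(1+g_1)\cdots(1+g_j)$ to $g_1\wedge\dots\wedge g_j$. The ideal $I^3$ is spanned by $N_G$.

Let $E$ be the exterior of $\Gamma$, let $\tilde E$ be its cover, and let $P$ be the fiber over a base point. By Alexander duality, $H_2(E)=0$, and $U=H_1(E)$ is dual to $Z_1(\Gamma)$. The meridian $\mu_e\in U$ takes the value $z(e)$ on a cycle $z$.

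Replace $E$ by a homotopy equivalent 2-complex with one vertex. The boundary map $C_2(\tilde E)\to C_1(\tilde E)$ is a map of free $R$-modules, and it is injective modulo $I$ because $H_2(E)=0$. As $R$ is local, it is a split injection. Its cokernel $F=H_1(\tilde E,P)$ is therefore free, with $F/IF=U$.

Let $m_e\in F$ be a lift of a based meridian of $e$. The $m_e$ generate $F$, by Nakayama's lemma. To recover $\tilde M$ from $\tilde E$ we attach 2-cells along the lifts of squares of meridians, and then 3-cells. Hence
$$W:=H_1(\tilde M,P)=F\Big/\sum_eR(1+g_e)m_e .$$
The pair $(\tilde M,P)$ gives an exact sequence $0\to H_1(\tilde M)\to W\to I\to0$, with $\dim I=7$. We find $\dim W$ by filtering by powers of $I$.

First, $W/IW=U$ has dimension $b$.

Next, $IW/I^2W$ is the quotient of $G\otimes U$ by the $3b-3$ elements $g_e\otimes\mu_e$. The linear relations among these elements are precisely the balanced sets. So this quotient has dimension $3b-(3b-3-\kappa)=3+\kappa$.

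Since $N_G$ is a multiple of every $1+g_e$, we have $I^3W=0$. Thus $I^2W$ is a quotient of $\bigwedge^2G\otimes U$ in which all the $(g\wedge g_e)\otimes\mu_e$ vanish. The exterior product identifies $\bigwedge^2G$ with $\hat G$, taking $G\wedge g_e$ to the characters that vanish at $g_e$. A linear functional on $I^2W$ is therefore given by a linear map $\chi\mapsto z_\chi$ from $\hat G$ to $Z_1(\Gamma)$ with $z_\chi\subseteq\Gamma_\chi$.

The values of a linear map on $\mathbb Z_2^3$ sum to zero, so tautness makes each $z_\chi$ equal to $0$ or $\Gamma_\chi$. Each of these two alternatives defines a subspace of $\hat G$, and a vector space is never the union of two proper subspaces. So one alternative holds for all $\chi$, and $\dim I^2W\le1$. Equality holds because $I^2W$ maps onto $I^3\ne0$.

Altogether, $\dim H_1(\tilde M)=b+(3+\kappa)+1-7=b-3+\kappa$. ∎

## 6. Cycles in colored graphs

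The embedding in $M$ plays no part in this section, and we write $G$ additively.

**Lemma 6.1.** *Let $\chi_1,\chi_2$ be distinct nonzero characters such that $\Gamma_{\chi_1}\cup\Gamma_{\chi_2}$ is connected, and let $z_i\subseteq\Gamma_{\chi_i}$ be cycles. If $z_1$ and $z_2$ agree on the edges of $\Gamma_{\chi_1}\cap\Gamma_{\chi_2}$, then $z_1=a\Gamma_{\chi_1}$ and $z_2=a\Gamma_{\chi_2}$ for a single $a\in\mathbb Z_2$. The agreement is automatic if $z_1+z_2\subseteq\Gamma_{\chi_1+\chi_2}$.*

**Proof.** Together, $z_1$ and $z_2$ define a function on the edges of the union, which is constant on each component of either $\Gamma_{\chi_i}$. In a trivalent graph, two circuits that meet have an edge in common. So the function is constant. For the last statement, $\Gamma_{\chi_1+\chi_2}$ contains no edge of the intersection. ∎

In particular, every connected colored graph with $d=2$ is taut.

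**Lemma 6.2.** *Suppose that $d=3$ and there is a special circuit with $m$ edges. Then $\kappa=b-m$. If the coloring is also unsplittable, then $\Gamma$ is taut.*

**Proof.** Let $C=\Gamma_{\chi_0}$ be the circuit, let $H=\ker\chi_0$, and let $D$ be the union of the edges not in $C$. The graph $D$ is connected, contains every vertex, and has its colors in $H$. The vertices of $C$ have valence 1 in $D$.

A set $s$ is balanced iff there is a function $\phi$ from vertices to $G$ with $\phi(u)+\phi(v)=s(e)g_e$ for every edge $e=uv$. Then $\chi_0\phi$ is constant along $D$, so $s$ contains no edge of $C$. We may thus normalize $\phi$ to vanish on $C$, after which it is unique and takes values in $H$.

This leaves $2(2b-2-m)$ unknowns over $\mathbb Z_2$. They are subject to an equation $\psi_e(\phi(u)+\phi(v))=0$ for each of the $3b-3-m$ edges of $D$, where $\psi_e$ is the nonzero character of $H$ that kills $g_e$. At a vertex off $C$, the only relation among the three $\psi_e$ is that their sum is zero. As $D$ is connected, the only relation among the equations is that the sum of all of them is zero. Hence
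$$\kappa=2(2b-2-m)-(3b-4-m)=b-m.$$

Now let the coloring be unsplittable, and let $\sum z_\chi=0$ with $z_\chi\subseteq\Gamma_\chi$. Certainly $z_{\chi_0}$ is $0$ or $C$. Let $\chi_1,\chi_2,\chi_3$ be the nonzero elements of a complement to $\chi_0$ in $\hat G$, and put $\chi_i'=\chi_i+\chi_0$. The restrictions $y_i$ of $z_{\chi_i}+z_{\chi_i'}$ to $D$ have sum zero. Doubling $D$ along its vertices of valence 1 gives a connected $H$-colored graph, in which the $y_i$ double to cycles. By Lemma 6.1 there is an $a\in\mathbb Z_2$ such that each $y_i$ is the restriction of $a\Gamma_{\chi_i}$.

It follows that $z_{\chi_i}+a\Gamma_{\chi_i}$ and $z_{\chi_i'}$ agree on $D$, which contains $\Gamma_{\chi_i}\cap\Gamma_{\chi_i'}$. The union $\Gamma_{\chi_i}\cup\Gamma_{\chi_i'}$ consists of the edges whose color is not the generator of $\ker\chi_i\cap\ker\chi_i'$, so it is connected. A second application of Lemma 6.1 finishes the proof. ∎

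Next let $\Gamma$ be a ladder, with colors $h_i$ on $\sigma_i$ and $g_i$ on $\tau_i$. Then $g_i=h_{i-1}+h_i$ and $h_{i+n}=h_i+c$. For a cycle $z$, let $\varepsilon(z)$ be the number of its rungs modulo 2. Summing $z(\tau_j)=z(\sigma_{j-1})+z(\sigma_j)$ over $n$ consecutive values of $j$ gives
$$\varepsilon(z)=z(\sigma_i)+z(\sigma_{i+n})\quad\text{for every }i.$$
In particular $\varepsilon(\Gamma_\chi)=\chi(c)$.

**Lemma 6.3.** *Each component of a disconnected cycle in a ladder has a positive even number of rungs. Hence $\Gamma_\chi$ is connected if $\chi(c)=1$, or if it has at most three rungs.*

**Proof.** The only circuit without rungs is the rim, which meets every circuit. A circuit with $\varepsilon=1$ contains $\sigma_i$ or $\sigma_{i+n}$ for each $i$, and so contains an end of every rung. It too meets every circuit. ∎

**Lemma 6.4.** *Suppose that $d=3$ and $\Gamma$ is a ladder with $c\ne0$, and let $k$ rungs have color $c$. Then $\Gamma$ is taut and $\kappa=\max(k-1,0)$.*

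**Proof.** No rim edge has color $c$, since the opposite edge would have color $0$.

Let $\sum z_\chi=0$ with $z_\chi\subseteq\Gamma_\chi$. If $\chi(c)=1$, then $z_\chi$ is $0$ or $\Gamma_\chi$, by Lemma 6.3. So if $\chi_1,\chi_2,\chi_3$ are the nonzero characters killing $c$, then $z_{\chi_1}+z_{\chi_2}+z_{\chi_3}=\Gamma_\psi$ for some $\psi$. By the same lemma each $\varepsilon(z_{\chi_i})$ is zero, whence $\psi(c)=0$. Thus $\Gamma_\psi$ can be absorbed into one of the three terms. The union $\Gamma_{\chi_1}\cup\Gamma_{\chi_2}$ contains the rim and is therefore connected, so Lemma 6.1 shows that $\Gamma$ is taut.

Let $s$ be a set of edges, and put $r_i=s(\tau_i)$. The kernel of $\varepsilon$ has as a basis the $n$ squares $\tau_i+\sigma_i+\tau_{i+1}+\sigma_{i+n}$. The condition of balance on the $i$th square is
$$s(\sigma_i)h_i+s(\sigma_{i+n})h_{i+n}=r_ig_i+r_{i+1}g_{i+1}.\tag{6.5}$$
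Now $h_i$ and $h_{i+n}$ are a basis of the subgroup $\langle h_i,c\rangle$, which has index 2. Since $h_{i\pm1}\notin\{0,c\}$, each of $g_i$ and $g_{i+1}$ lies in this subgroup only when it equals $c$. Let $r'_i=r_i$ if $g_i\ne c$, and $r_i'=0$ otherwise. Then, given the $r_i$, the equations (6.5) have a solution iff $r_i'$ is independent of $i$, and the solution is unique.

When (6.5) holds, the sum $\Phi=\sum_{e\in z}s(e)g_e$ is the same for all cycles $z$ with $\varepsilon(z)=1$, and $s$ is balanced iff $\Phi=0$. Taking $z=\Gamma_\chi$ with $\chi(c)=1$, we find
$$\chi(\Phi)=\chi\Bigl(\sum_{\text{all }e}s(e)g_e\Bigr)=\chi\Bigl(\sum_ir_ig_i\Bigr),$$
since the rim edges cancel when we sum (6.5) over $i$. These characters span $\hat G$, so $\Phi=\sum r_ig_i$.

If $k=0$, the $r_i$ are all equal and $\Phi=r_0c$, so $\kappa=0$. If $k>0$, then $r_i$ vanishes except on the rungs of color $c$, where it is subject only to $\sum r_i=0$. So $\kappa=k-1$. ∎

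## 7. Proofs of theorems

We return to multiplicative notation for $G$.

**Theorem 7.1.** *If $d=2$, the cover has type $\mathbb Z_2^{b-2}$.*

**Proof.** The graph is taut by Lemma 6.1, so Theorem 3.5 applies and $2\Lambda=0$. Lemma 4.1 gives $|\Lambda|=2^{b-2}$. ∎

**Theorem 7.2.** *Suppose that $d=3$, the coloring is unsplittable, and there is a special circuit with $m$ edges. Then $3\le m\le b$, and the cover has type $\mathbb Z_4^{m-3}\oplus\mathbb Z_2^{2(b-m)}$.*

**Proof.** Combine Lemmas 5.1 and 6.2. The inequalities hold because the exponents cannot be negative. ∎

**Theorem 7.3.** *Suppose that $d=3$ and $\Gamma$ is an $n$-rung ladder with $c\ne1$, and let $k$ rungs have color $c$. The cover has type $\mathbb Z_4^{n-2}$ if $k=0$, and type $\mathbb Z_4^{n-k-1}\oplus\mathbb Z_2^{2(k-1)}$ if $k>0$.*

**Proof.** Combine Lemmas 5.1 and 6.4, with $b=n+1$. ∎

For the next theorem we need the Smith inequality [1, Chapter III, §4]: if a simplicial involution of a finite complex $X$ has fixed set $X'$, then
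$$\sum_i\dim H_i(X';\mathbb Z_2)\le\sum_i\dim H_i(X;\mathbb Z_2).$$

**Theorem 7.4.** *In Example 1.1, $H_1(\tilde M)\cong S\oplus\mathbb Z_2$ if $n=3$, and $H_1(\tilde M)\cong S\oplus\mathbb Z_8\oplus\mathbb Z_2^{4n-14}$ if $n\ge4$.*

**Proof.** If $\chi(x_3)=0$, then $\Gamma_\chi$ has at most three rungs. Since $c=x_3$, Lemma 6.3 shows that every $\Gamma_\chi$ is connected. So $H_1(\tilde M)\cong S\oplus\Lambda$, where $S$ has odd order, $8\Lambda=0$ and $|\Lambda|=2^{4n-11}$. This settles the case $n=3$. For $n\ge4$ it suffices to show that $\Lambda$ has at least $4n-13$ cyclic summands, one of which has order 8.

The manifold $Y=\tilde M/\langle x_3\rangle$ is an 8-fold cover of $M$, branched over the 3-rung ladder $\Gamma'$ left by erasing the rungs of color $x_3$. Every nonempty cycle of $\Gamma'$ is connected. Opposite rim edges of $\Gamma'$ have the same color in $G/\langle x_3\rangle$, so the colors of three consecutive rim edges generate this group and form a basis. A member of the dual basis gives a square whose complement in $\Gamma'$ is a tree. Lemmas 6.2 and 5.1, with $m=b_1(\Gamma')=4$, now show that $H_1(Y)$ is finite with 2-primary part $\mathbb Z_4$.

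The double cover $\tilde M\to Y$ is branched over the inverse image $L$ of the erased rungs. Given such a rung $e$, choose a disc $B$ that contains $e$ in its interior and meets $\Gamma'$ transversely, only at the ends of $e$. These two points have the same color. So $B$ is covered in $Y$ by four annuli, whose cores are the components of $L$ over $e$. It follows that the fixed set of $x_3$ in $\tilde M$ consists of $4(n-3)$ circles. The Smith inequality and Poincaré duality give
$$\dim H_1(\tilde M;\mathbb Z_2)\ge4n-13.$$

Let $\ell$ be the core of one of these annuli. It is homotopic to a closed lift of $\partial B$. If $z$ is a cycle of $\Gamma'$ with $\varepsilon(z)=1$, then $z$ passes through exactly one end of $e$. So the class $\hat z\in H^1(Y;\mathbb Z_2)$ is nonzero on $\ell$, and the order of $\ell$ in $H_1(Y)$ is divisible by 4.

The projection $H_1(\tilde M)\to H_1(Y)$ is onto, because a loop based on $L$ lifts to a loop. Both groups are finite, so (3.1) shows that the transfer $H_1(Y)\to H_1(\tilde M)$ is injective. It sends $\ell$ to $2\tilde\ell$, where $\tilde\ell$ is the circle over $\ell$. Hence the order of $\tilde\ell$ is divisible by 8. ∎

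**Theorem 7.5.** *In Example 1.2, $H_1(\tilde M)\cong S\oplus\mathbb Z_{16}\oplus\mathbb Z_4^4\oplus\mathbb Z_2^2$.*

**Proof.** The Petersen graph has ten vertices and girth 5, so a disconnected cycle passes through every vertex. Suppose that $\Gamma_\chi$ does so, and put $\xi_i=\chi(x_i)$. The vertex $u_i$ shows that $\xi_{i-1}$ and $\xi_i$ are not both zero. The vertex $v_i$ shows that $\xi_{i-1},\xi_i,\xi_{i+2}$ are not all equal. Thus some $\xi_j$ is $0$. Then $\xi_{j+1}=\xi_{j+4}=1$, which forces $\xi_{j+2}=\xi_{j+3}=0$, a contradiction.

Every $\Gamma_\chi$ is therefore connected. So $H_1(\tilde M)\cong S\oplus\Lambda$, with $\Lambda=H_1(\tilde M)/16H_1(\tilde M)$ of order $2^{14}$. The group $\mathbb Z_{16}\oplus\mathbb Z_4^4\oplus\mathbb Z_2^2$ has the same order, and we need only show that $\Lambda$ is a quotient of it.

Regard $\Lambda$ as a module over the local ring $\mathbb Z_{16}[G]$, with maximal ideal $J$, and let $V=\Lambda/J\Lambda$. Dividing $\pi_1(M-\Gamma)$ by the kernel of $\pi_1(\tilde M-\tilde\Gamma)\to V$ gives a central extension $\Pi$ of $G$ by the elementary abelian group $V$. Meridians have square $1$ in $\Pi$, and hence so does any element lying over a color. All the $x_i$, and all the $x_ix_j$ with $i\ne j$, are colors. So lifts of the $x_i$ are commuting involutions, and $\Pi$ is elementary abelian. It is then a quotient of $H_1(M-\Gamma;\mathbb Z_2)\cong\mathbb Z_2^6$, which gives $|V|\le2$.

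Take three edges whose colors $g_1,g_2,g_3$ have product $1$, and suppose that exactly one of them lies on the circuit $z$ formed by the $\tau_i$. The product of based meridians of these edges lifts to a loop, representing some $u\in H_1(\tilde M)$ with $\hat z(u)=1$. As $\hat z$ is $G$-invariant, it factors through $V$. So $u$ generates $V$, and by Nakayama's lemma it generates the module $\Lambda$.

Let $P$ be the fiber over the base point. In $H_1(\tilde M,P)$, which contains $H_1(\tilde M)$, we have $u=m_1+g_1m_2+g_1g_2m_3$. Here the $m_i$ are lifts of the meridians, and $(1+g_i)m_i=0$. The element $1+g_1+g_2+g_3$ is a multiple of each $1+g_i$. It therefore kills $u$, and hence kills $\Lambda$.

Apply this to the triples $\sigma_i,\sigma_{i+2},\tau_{i+3}$ and $\rho_i,\rho_{i+1},\tau_{i+2}$. Put $y_i=1+x_i$ and $q_i=y_iy_{i+1}$. We find that $\Lambda$ is a quotient of the ring $T$ obtained from $\mathbb Z_{16}[G]$ by imposing the relations
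$$y_iy_{i+2}=0,\qquad q_{i-1}+q_i+4=2(y_{i-1}+y_i+y_{i+1}).\tag{7.6}$$
The squarefree monomials in the $y_i$ span $\mathbb Z_{16}[G]$. By the first relation, $T$ is additively generated by $1$, the $y_i$ and the $q_i$.

Multiplying the second relation by $y_{i-2}$ and by $y_{i+2}$ shows that $4y_j=2q_j=4y_{j+1}$ for all $j$. Doubling that relation shows that this common value is $8$. So $a_i=y_i-2$ and $t_i=q_i-4$ satisfy
$$4a_i=0,\qquad2t_i=0,\qquad t_{i-1}+t_i=2(a_{i-1}+a_i+a_{i+1}).$$
The last equations express every $t_i$ in terms of $t_0$ and the $a_i$, and their sum gives $2\sum a_i=0$. Thus $T$ is additively generated by
$$1,\qquad a_1,\ a_2,\ a_3,\ a_4,\qquad a_0+\dots+a_4,\qquad t_0,$$
whose orders divide $16,4,4,4,4,2,2$. ∎
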